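\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\M}{\mathbb M}
\newcommand{\Ho}{\mathcal H}
\newcommand{\V}{\mathcal V}
\newcommand{\ve}{\varepsilon}
\newcommand{\Ric}{\mathbf{Ric}}
\newcommand{\diam}{\operatorname{diam}}

\title{Sharp Bonnet-Myers theorems and Li-Yau estimates on Riemannian foliations with totally geodesic leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We sharpen the diameter, Li-Yau and Gaussian estimates of Baudoin, Kim and Wang for Riemannian foliations with totally geodesic leaves. For one-dimensional leaves we prove the sharp sub-Riemannian Bonnet-Myers theorem from a Ricci bound alone, and show that only the Hopf fibration gives equality. In particular, every complete Sasaki-Einstein manifold has sub-Riemannian diameter at most $\pi$. For leaves of any dimension we obtain a diameter bound with optimal leading constant and optimal order of growth in the torsion. We also prove the Li-Yau inequality with every coefficient $\alpha>1$. A compact example shows that $\alpha=1$ is impossible, and that the generalized curvature dimension inequality does not imply the measure contraction property.
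\end{abstract}

\textbf{Keywords:} Riemannian foliation, sub-Riemannian diameter, Li-Yau inequality, measure contraction property

\textbf{MSC2020: 53C12, 53C17, 58J35}

\tableofcontents

\section{Introduction}

A lower bound on the Ricci curvature of a Riemannian manifold controls its diameter and its heat kernel, with constants that are attained on model spaces. Sub-Riemannian versions of these results exist, but those that assume only a Ricci bound have so far missed the constants of the models. A natural place to study this gap is a Riemannian foliation with totally geodesic leaves, a class which contains Sasakian manifolds, Hopf fibrations and Carnot groups of step two.

\medskip

For such a foliation, with leaves of dimension $m$ and codimension $n$, Baudoin, Kim and Wang \cite{BKW} established the generalized curvature dimension inequality CD$(\rho_1,\rho_2,\kappa,n)$ of Baudoin and Garofalo \cite{BG}. Here $\rho_1$ is a lower bound for the horizontal Ricci curvature, and $\rho_2,\kappa$ bound the torsion from below and above. Through \cite{BG,BBG} they deduced three results. The first two are a Li-Yau inequality and a Gaussian lower bound, which for $\rho_1=0$ both lose the factor $1+\frac{3\kappa}{2\rho_2}$. The third is, for $\rho_1>0$, the bound
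\begin{equation}\label{old}
\diam \M\le 2\sqrt3\,\pi\sqrt{\frac{n}{\rho_1}\Big(1+\frac{\kappa}{\rho_2}\Big)\Big(1+\frac{3\kappa}{2\rho_2}\Big)}
\end{equation}
on the sub-Riemannian diameter, which they point out is not sharp on the Hopf fibrations. Their eigenvalue estimate, which is sharp, suggests replacing \eqref{old} by
\begin{equation}\label{guess}
\diam \M\le \pi\sqrt{\frac{1}{\rho_1}\Big(n-1+\frac{3n\kappa}{4\rho_2}\Big)},
\end{equation}
an equality for the complex and quaternionic Hopf fibrations.

\medskip

We keep the hypotheses of \cite{BKW} and improve all three results.
\begin{itemize}
\item For $m=1$ we prove
\[
\diam\M\le\pi\sqrt{\frac n{\rho_1}\Big(1+\frac{\kappa}{2\rho_2}\Big)},
\]
which implies \eqref{guess}, with equality only for the Hopf fibration. This follows from a sharp comparison of distances that needs no assumption on the torsion: if $\Ric^g\ge ng$, then the sub-Riemannian distance $d$ and the Riemannian distance $d_g$ satisfy $d^2\le d_g(2\pi-d_g)$.
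\item For every $m$ we prove
\[
\diam\M\le\pi\Big(1+\frac{3\kappa}{2\rho_2}\Big)\sqrt{\frac n{\rho_1}},
\]
which improves \eqref{old} by a factor of at least $2\sqrt2$. The leading constant $\pi$ and the linear growth in $\kappa/\rho_2$ are both optimal. In particular \eqref{guess} is false in general; it fails on $\mathbf{SO}(6)$. We do not determine the exact best constant for $m\ge2$.
\item For every $m$ we prove the Li-Yau inequality with any coefficient $\alpha>1$, and the Gaussian lower bound with the optimal exponent. The endpoint $\alpha=1$ fails on a compact example with $\rho_1>0$, which satisfies no measure contraction property. This answers in the negative the question, raised in the introduction of \cite{BGKT}, whether the generalized curvature dimension inequality implies such a property.
\end{itemize}

Let us compare with the work that followed \cite{BKW}. On Sasakian manifolds, the sharp diameter was obtained in \cite{ABR,BGKT} from a bound on the holomorphic sectional curvature, or on the Ricci curvature with that term removed. For 3-Sasakian manifolds see \cite{RS}. Under a Ricci bound alone, Nitta \cite{Nitta} obtained $2\pi\sqrt{(n-1)/\rho_1}$ in the Sasakian case (see also \cite{Lee}), where we get $\pi\sqrt{(n+2)/\rho_1}$. The papers \cite{GT,BY1} extend the curvature dimension inequality to more general foliations. Baudoin and Yang \cite{BY2} characterize the spaces on which the Li-Yau inequality holds with some coefficient, and show that in that generality the coefficient may be forced away from $1$. Rizzi and Zhang \cite{RZ} found the first compact structure of step two without measure contraction property. Our example uses the same obstruction, an unbounded sub-Laplacian of the squared distance, but it is positively curved and satisfies the Yang-Mills condition, which fails for the natural foliation of theirs.

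\medskip

Section 2 fixes notation and states the results we quote. Section 3 treats one-dimensional leaves, and Section 4 treats leaves of any dimension. Section 5 contains the heat kernel estimates and the counterexample.

\section{Preliminaries}

Let $\M$ be a connected manifold of dimension $n+m$ with a complete metric $g$ and volume measure $\mu$. We assume that $g$ is bundle-like for a foliation with totally geodesic leaves of dimension $m$. We write $\V$ for the tangent bundle of the leaves, $\Ho=\V^\perp$, and $g_\ve=g_\Ho\oplus\frac1\ve g_\V$. The distance $d$ is the infimum of lengths of horizontal curves, and $\diam$ always refers to $d$.

Let $T$ be the torsion of the Bott connection and $\Ric_\Ho$ its horizontal Ricci curvature. For $Z\in\V$ define $J_Z$ on $\Ho$ by $\langle J_ZX,Y\rangle=\langle Z,T(X,Y)\rangle$, and put $\mathbf J^2=\sum_\ell J_{Z_\ell}^2$ for an orthonormal vertical frame. The hypotheses of \cite{BKW} are the Yang-Mills condition $\delta_\Ho T=0$ and three bounds:
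\begin{equation}\tag{A}\label{A}
\delta_\Ho T=0,\qquad \Ric_\Ho\ge\rho_1,\qquad -\mathbf J^2\le\kappa,\qquad -\tfrac14\mathbf{Tr}\,J_Z^2\ge\rho_2\|Z\|^2,
\end{equation}
with $\rho_1\in\mathbb R$ and $\kappa,\rho_2>0$. Taking traces gives $n\kappa\ge4m\rho_2$. For the Hopf fibration of the unit sphere $\mathbb S^{n+1}$ one has $\rho_1=n+2$, $\kappa=4$ and $\rho_2=n$.

Let $L=\operatorname{div}\nabla_\Ho$, with semigroup $P_t$ and heat kernel $p_t(x,y)$. We set $\Gamma(f)=\|\nabla_\Ho f\|^2$ and $\Gamma^\V(f)=\|\nabla_\V f\|^2$, use the same letters for the bilinear forms, and define
\[
\Gamma_2(f)=\tfrac12L\Gamma(f)-\Gamma(f,Lf),\qquad \Gamma_2^\V(f)=\tfrac12L\Gamma^\V(f)-\Gamma^\V(f,Lf).
\]
In the rest of this section we assume \eqref{A} and record known facts.

\medskip

By \cite[Lemmas 2.2 and 3.2]{BKW}, each point is the center of an orthonormal frame $X_i\in\Ho$, $Z_\ell\in\V$ such that, at the center,
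\[
[X_i,X_j]=\sum_\ell\gamma_{ij}^\ell Z_\ell,\qquad [X_i,Z_\ell]=0,\qquad \sum_iX_i\gamma_{ij}^\ell=0.
\]
Here $\gamma_{ij}^\ell=\langle[X_i,X_j],Z_\ell\rangle$, and the last identity is the Yang-Mills condition. For a smooth $f$, the following quantities at the center do not depend on the frame:
\[
R(f)=\frac14\sum_{i,j}\Big(\sum_\ell\gamma_{ij}^\ell Z_\ell f\Big)^2,\qquad
C(f)=\sum_{i,j,\ell}\gamma_{ij}^\ell\,(X_iZ_\ell f)\,X_jf .
\]
The Bochner identity \cite[Theorem 3.1 and its proof]{BKW}, expanded in $\ve$, gives $\Gamma_2^\V(f)=\sum_{i,\ell}(X_iZ_\ell f)^2$ and
\begin{equation}\label{bochner}
\Gamma_2(f)\ge\tfrac1n(Lf)^2+\rho_1\Gamma(f)+R(f)+2C(f).
\end{equation}
By \eqref{A} and the Cauchy-Schwarz inequality,
\begin{equation}\label{RC}
R(f)\ge\rho_2\Gamma^\V(f),\qquad C(f)^2\le\kappa\,\Gamma(f)\,\Gamma_2^\V(f).
\end{equation}
Moreover, by \cite[Theorem 5.1]{BKW},
\begin{equation}\label{comm}
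\Gamma(f,\Gamma^\V(f))=\Gamma^\V(f,\Gamma(f)).
\end{equation}

It is shown in \cite[Section 5]{BKW} that the results of \cite{BG,BBG} apply. We need the following ones. If $\rho_1>0$, then $\M$ is compact. If $\rho_1\ge0$, then $\mu$ is doubling and, for $0<\ve<1$,
\begin{equation}\label{gauss}
p_t(x,x)\ge\frac{c}{\mu(B(x,\sqrt t))},\qquad p_t(x,y)\le\frac{C_\ve}{\mu(B(x,\sqrt t))}\exp\Big(-\frac{d(x,y)^2}{(4+\ve)t}\Big),
\end{equation}
where the constants depend only on $n,\kappa,\rho_2$ and $\ve$. We also need the entropic inequality of \cite{BG}, as stated in \cite[Section 2.2]{BBG}. The form below is obtained from it by reversing time and choosing the free function there equal to $-nG/(4A)$.

\begin{proposition}[Baudoin-Garofalo]\label{entropic}
Let $K=\max(-\rho_1,0)$. Let $A,B$ be positive smooth functions on $[\tau,t]$ with $B'\le2\rho_2A$, and put $G=A'+2KA+2\kappa A^2/B$. Let $f=\delta+f_0$ with $\delta>0$ and $0\le f_0\in C_0^\infty(\M)$, and let $u=P_{t-\tau}f$. Then
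\[
A(t)\Gamma(\ln u)\le\Big(\int_\tau^tG\Big)\frac{Lu}{u}+\frac n8\int_\tau^t\frac{G^2}{A}
+\frac{1}{u}P_{t-\tau}\Big(A(\tau)f\Gamma(\ln f)+B(\tau)f\Gamma^\V(\ln f)\Big).
\]
\end{proposition}

\section{The sharp Bonnet-Myers theorem for one-dimensional leaves}

In this section $m=1$. The main result involves only the Riemannian Ricci tensor, and \eqref{A} is not assumed.

\begin{theorem}\label{sharp}
Suppose that $m=1$ and $\Ric^g\ge ng$. Then for all $x,y\in\M$,
\begin{equation}\label{dist}
d(x,y)^2\le d_g(x,y)\big(2\pi-d_g(x,y)\big).
\end{equation}
In particular $\diam\M\le\pi$. Equality $\diam\M=\pi$ holds if and only if $\M$ is the unit sphere foliated by Hopf circles.
\end{theorem}

The theorem applies to every complete Sasaki-Einstein manifold, for which $\Ric^g=ng$. Inequality \eqref{dist} is an equality for any two points on a Hopf circle \cite{BW}. In terms of \eqref{A} we obtain the following.

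\begin{corollary}\label{corsharp}
Suppose that $m=1$ and that \eqref{A} holds with $\rho_1>0$. Then
\[
\diam\M\le\pi\sqrt{\frac n{\rho_1}\Big(1+\frac{\kappa}{2\rho_2}\Big)}.
\]
Equality is attained by the Hopf fibration and, up to constant rescalings of $g_\Ho$ and $g_\V$, only by it.
\end{corollary}

Since $n\kappa\ge4\rho_2$, this bound implies \eqref{guess} for $m=1$.

\medskip

We do not use the second variation of sub-Riemannian geodesics. Instead we move the endpoint along its leaf, in one direction only, and apply Myers' argument to Riemannian geodesics that are locally minimizing but need not be globally minimizing.

Assume $\Ric^g\ge ng$. Then $\M$ is compact and $d_g\le\pi$. To prove \eqref{dist} we may pass to a double cover and suppose that $\V$ is spanned by a unit vector field $Z$. Indeed, $x$ and $y$ have lifts at the same Riemannian distance, and projection does not increase $d$.

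Since the metric is bundle-like and the leaves are geodesics, $Z$ is a Killing field. Its flow $\varphi_\theta$ preserves $g$, $Z$ and $\Ho$. Since $\|\nabla^gZ\|^2=\Ric^g(Z,Z)>0$, the differential of the dual form of $Z$ vanishes nowhere on $\Ho$, so $\Ho$ is bracket-generating. Hence $d$ is finite and continuous, and it is realized by horizontal curves. Fix $x,y$ and put
\[
F(\theta)=d(x,\varphi_\theta y)^2,\qquad\theta\in\mathbb R.
\]

\begin{lemma}\label{local}
Let $\tau\in\mathbb R$ and $F_\tau(\theta)=F(\theta)+(\theta-\tau)^2$. Then $d_g(x,\varphi_\tau y)^2=\min F_\tau$. Moreover, $F_\tau(\theta_0)\le\pi^2$ at every local minimum point $\theta_0$ of $F_\tau$.
\end{lemma}

\begin{proof}
Let $\Omega$ be the space of $H^1$ curves $c:[0,1]\to\M$ from $x$ to $\varphi_\tau y$, with energy $E(c)=\int_0^1\|c'\|^2$. For $c\in\Omega$ put
\[
h(t)=\int_0^t\langle c',Z\rangle,\qquad \Theta(c)=\tau-h(1),\qquad \bar c(t)=\varphi_{-h(t)}c(t).
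\]
The curve $\bar c$ is horizontal and joins $x$ to $\varphi_{\Theta(c)}y$, and $\|c'\|^2=\|\bar c'\|^2+h'^2$. Therefore
\begin{equation}\label{energy}
E(c)\ge F(\Theta(c))+h(1)^2=F_\tau(\Theta(c)).
\end{equation}
Conversely, given $\theta$, let $\sigma$ be a horizontal minimizer of constant speed from $x$ to $\varphi_\theta y$. Then $c_\theta(t)=\varphi_{t(\tau-\theta)}\sigma(t)$ belongs to $\Omega$, with $\Theta(c_\theta)=\theta$ and $E(c_\theta)=F_\tau(\theta)$. This proves the first claim.

The function $\Theta$ is continuous on $\Omega$. So if $\theta_0$ is a local minimum point of $F_\tau$, then \eqref{energy} shows that $c_{\theta_0}$ is a local minimum point of $E$. It is thus a geodesic of $g$ with nonnegative index form. Testing the index form on $\sin(\pi t)$ times $n$ parallel orthonormal normal fields gives $n\pi^2\ge nE(c_{\theta_0})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
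Let $r=d_g(x,y)$. By Lemma \ref{local}, $r^2=F(\theta_1)+\theta_1^2$ for some $\theta_1$. Replacing $Z$ by $-Z$ if necessary, we may assume $\theta_1\ge0$. For $\tau\ge0$ define the one-sided minimum
\[
\Lambda(\tau)=\min_{\theta\ge0}\sqrt{F(\theta)+(\theta+\tau)^2}.
\]
This function is $1$-Lipschitz, with $\Lambda(0)=r\le\pi$ and $\Lambda(\tau)\ge\tau$. Let $\tau_*$ be the largest $\tau$ with $\Lambda(\tau)\le\pi$. Then $\Lambda(\tau_*)=\pi$ and $\tau_*\ge\pi-r$.

Let $\tau>\tau_*$. If the minimum defining $\Lambda(\tau)$ were attained at some $\theta>0$, then $F_{-\tau}$ would have a local minimum with value $\Lambda(\tau)^2>\pi^2$, contrary to Lemma \ref{local}. So it is attained at $\theta=0$, and $\Lambda(\tau)^2=F(0)+\tau^2$. Letting $\tau$ decrease to $\tau_*$, we get
\[
d(x,y)^2=F(0)=\pi^2-\tau_*^2\le\pi^2-(\pi-r)^2,
\]
which is \eqref{dist}.

If $\diam\M=\pi$, then $d(x,y)=\pi$ for some $x,y$, and \eqref{dist} forces $d_g(x,y)=\pi$. By Cheng's maximal diameter theorem \cite{Cheng}, $\M$ is the unit sphere. It is simply connected, so $Z$ exists globally. A unit Killing field of the sphere has the form $p\mapsto Sp$ with $S$ skew-symmetric and orthogonal. Hence $S^2=-\mathbf{Id}$ and the leaves are Hopf circles. Conversely, on the sphere $d\ge d_g$ gives $\diam\M\ge\pi$.
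\end{proof}

\begin{proof}[Proof of Corollary \ref{corsharp}]
For $m=1$ and $\delta_\Ho T=0$, O'Neill's formulas \cite[9.70]{Besse} (see also \cite[Section 2]{BGKT}) give, for $X\in\Ho$ and $Z\in\V$, $\Ric^{g_\ve}(X,Z)=0$ and
\[
\Ric^{g_\ve}(X,X)=\Ric_\Ho(X,X)+\frac1{2\ve}\langle\mathbf J^2X,X\rangle,\qquad
\Ric^{g_\ve}(Z,Z)=-\frac1{4\ve^2}\mathbf{Tr}\,J_Z^2 .
\]
Choose $\ve=(2\rho_2+\kappa)/(2\rho_1)$, so that $\rho_1-\frac\kappa{2\ve}=\frac{\rho_2}\ve$. Then $\Ric^{g_\ve}\ge\frac{\rho_2}{\ve}g_\ve$. Theorem \ref{sharp}, applied to $\frac{\rho_2}{n\ve}g_\ve$, gives $\diam\M\le\pi\sqrt{n\ve/\rho_2}$ together with the case of equality.
\end{proof}

\section{An integrated curvature dimension inequality and the diameter for leaves of any dimension}

We now let $m$ be arbitrary.

\begin{theorem}\label{general}
If \eqref{A} holds with $\rho_1>0$, then
\[
\diam\M\le\pi\Big(1+\frac{3\kappa}{2\rho_2}\Big)\sqrt{\frac n{\rho_1}}.
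\]
\end{theorem}

As in the work of Otto and Villani \cite{OV}, we bound the distance travelled by the heat flow by the time integral of the square root of the Fisher information. Two lemmas are needed to control this integral. Since $\M$ is compact, we may normalize $\mu(\M)=1$.

The first lemma says that, after integration against $e^f$, the curvature dimension inequality holds with $(3\rho_2,\frac94\kappa)$ in place of $(\rho_2,\kappa)$. This lowers the ratio $\kappa/\rho_2$ by the factor $3/4$. An unweighted integration by parts of the same kind underlies the eigenvalue estimate of \cite{BK}.

\begin{lemma}\label{integrated}
For every $f\in C^\infty(\M)$ and $\nu>0$,
\[
\int\big(\Gamma_2(f)+\nu\Gamma_2^\V(f)\big)e^fd\mu\ge\int\Big(\frac1n(Lf)^2+\Big(\rho_1-\frac{9\kappa}{4\nu}\Big)\Gamma(f)+3\rho_2\Gamma^\V(f)\Big)e^fd\mu .
\]
\end{lemma}

\begin{proof}
Consider the globally defined vector field $W=\sum_{i,j,\ell}\gamma_{ij}^\ell(Z_\ell f)(X_jf)X_i$. By skew-symmetry of $\gamma_{ij}^\ell$ we have $Wf=0$. At the center of a frame, $\operatorname{div}X_i=0$ and $\sum_iX_i\gamma_{ij}^\ell=0$, so
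\[
\operatorname{div}W=C(f)+\frac12\sum_{i,j,\ell}\gamma_{ij}^\ell(Z_\ell f)\,[X_i,X_j]f=C(f)+2R(f).
\]
Hence $\int(C(f)+2R(f))e^fd\mu=\int\operatorname{div}(e^fW)\,d\mu=0$. After integration we may therefore replace $R+2C$ by $3R+3C$ in \eqref{bochner}. It remains to use \eqref{RC}, which gives $3R\ge3\rho_2\Gamma^\V$ and $3C\ge-\nu\Gamma_2^\V-\frac{9\kappa}{4\nu}\Gamma$.
\end{proof}

\begin{lemma}\label{ode}
Let $b\ge0$ and $\beta=1+2b$. Let $j>0$ and $k\ge0$ be $C^1$ functions on $[0,\infty)$ such that, at every time and for every $\eta>0$,
\begin{equation}\label{system}
j'+\eta k'\le-2\Big(j^2+\Big(1-\frac b\eta\Big)j+k\Big).
\end{equation}
Then $\int_0^\infty\sqrt j\le\pi\beta/2$.
\end{lemma}

\begin{proof}
Put $r(\tau)=\frac{1+3\tau}2+\frac{1+\tau}\beta$. This function is increasing and $0\le\tau r'/r\le1$ for $\tau\ge0$. At each time the equation
\begin{equation}\label{tau}
j+\frac{(1+b)k}{r(\tau)}=(1+b)\tau
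\end{equation}
has a unique solution $\tau>0$, which is a $C^1$ function of time by the implicit function theorem. Let $\sigma=j/\tau\in(0,1+b]$. We apply \eqref{system} with $\eta=(1+b)/r(\tau)$.

For the left side, differentiating \eqref{tau} gives $j'+\eta k'=w\tau'$, where
\[
w=1+b+\frac{\tau r'}{r}(1+b-\sigma),\qquad\text{so that}\qquad 0<w\le\beta+1-\sigma .
\]
For the right side, we eliminate $k$ by \eqref{tau} and obtain
\begin{align*}
j^2+\Big(1-\frac b\eta\Big)j+k&=j^2+j+r(\tau)(\tau-j)\\
&=\tau^2(\sigma-1)^2+\frac{\tau(1+\tau)}\beta\Big(\beta\,\frac{1+\sigma}2+1-\sigma\Big)\\
&\ge\frac{\tau(1+\tau)}\beta\sqrt\sigma\,(\beta+1-\sigma).
\end{align*}
The last step uses $\frac{1+\sigma}2\ge\sqrt\sigma$ and $(1-\sigma)(1-\sqrt\sigma)\ge0$. It follows that $-\tau'\ge\frac2\beta\tau(1+\tau)\sqrt\sigma$, that is,
\[
\sqrt j\le-\beta\,(\arctan\sqrt\tau)' .
\]
Integrating proves the lemma.
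\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $u_0$ be a smooth, positive, nonconstant probability density. Put $u=P_tu_0$, $f=\ln u$, and
\[
I(t)=\int\Gamma(f)\,u\,d\mu,\qquad V(t)=\int\Gamma^\V(f)\,u\,d\mu .
\]
Since $P_t$ is injective on $L^2$, $u$ is never constant and $I>0$. From $\partial_tf=Lf+\Gamma(f)$ we get
\[
V'=\int\Big(L\Gamma^\V(f)+2\Gamma^\V(f,Lf)+2\Gamma^\V(f,\Gamma(f))\Big)u\,d\mu .
\]
By \eqref{comm}, the last term contributes $2\int\Gamma(u,\Gamma^\V(f))\,d\mu=-2\int uL\Gamma^\V(f)\,d\mu$. So $V'=-2\int\Gamma_2^\V(f)u\,d\mu$, and in the same way $I'=-2\int\Gamma_2(f)u\,d\mu$. Also $\int(Lf)^2u\,d\mu\ge(\int uLf\,d\mu)^2=I^2$. Lemma \ref{integrated} now gives, for all $\nu>0$,
\[
I'+\nu V'\le-2\Big(\frac{I^2}n+\Big(\rho_1-\frac{9\kappa}{4\nu}\Big)I+3\rho_2V\Big).
\]
This is \eqref{system} for
\[
j(s)=\frac{I(s/\rho_1)}{n\rho_1},\qquad k(s)=\frac{3\rho_2V(s/\rho_1)}{n\rho_1^2},\qquad \eta=\frac{\rho_1\nu}{3\rho_2},\qquad b=\frac{3\kappa}{4\rho_2}.
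\]
By Lemma \ref{ode}, $\int_0^\infty\sqrt I\,dt\le\frac{\pi\beta}2\sqrt{n/\rho_1}$ with $\beta=1+\frac{3\kappa}{2\rho_2}$.

Let $\phi$ be smooth with $\Gamma(\phi)\le1$. Then $|\frac d{dt}\int\phi u\,d\mu|=|\int\Gamma(\phi,f)u\,d\mu|\le\sqrt I$, and $u\to1$ in $L^2$ as $t\to\infty$. Integrating in time and letting $u_0$ concentrate at $x$, we find
\[
\Big|\phi(x)-\int\phi\,d\mu\Big|\le\frac{\pi\beta}2\sqrt{\frac n{\rho_1}} .
\]
The theorem follows, because $d(x,y)$ is the supremum of $|\phi(x)-\phi(y)|$ over such $\phi$ (see \cite[Section 2.1]{BBG}).
\end{proof}

On the Hopf fibration of $\mathbb S^{n+1}$, the ratio of this bound to the true diameter tends to $1$ as $n\to\infty$. So the leading constant $\pi$ cannot be lowered. The next example shows that the linear growth in $\kappa/\rho_2$ is needed as well.

\begin{proposition}\label{SO}
Let $n\ge3$ be odd. Equip $\M=\mathbf{SO}(n+1)$ with the metric $-\frac12\mathbf{Tr}(XY)$ and with the fibers of $\mathbf{SO}(n+1)\to\mathbb S^n$. Then \eqref{A} holds with $\rho_1=\kappa=n-1$ and $\rho_2=\frac12$, and
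\[
\diam\M\ge\frac{(n+1)\pi}2 .
\]
Consequently the bound of Theorem \ref{general} is less than $6\diam\M$, and \eqref{guess} fails for $n=5$.
\end{proposition}

\begin{proof}
The base is the unit sphere, and the torsion is parallel in horizontal directions because $\mathbb S^n$ is a symmetric space. The horizontal space at the identity consists of the matrices $X=ve_0^T-e_0v^T$ with $v\perp e_0$. For the standard basis of $\mathfrak{so}(n)$, the maps $J_Z$ are the infinitesimal rotations of the coordinate planes of $\mathbb R^n$. This gives the constants.

Such a matrix $X$ has length $|v|$ and trace norm $2|v|$. Let $P(\theta)=\sum_kc_ke^{ik\theta}$ be a real trigonometric polynomial with $|P'|\le1$, and put $\Psi(a)=\sum_kc_k\mathbf{Tr}\,a^k$ for $a\in\M$. Along a horizontal curve with $a'=aX$,
\[
\frac d{dt}\Psi(a)=\mathbf{Tr}\Big(\sum_kkc_ka^kX\Big).
\]
The matrix $\sum_kkc_ka^k$ is normal and its eigenvalues are values of $-iP'$, so its operator norm is at most $1$. Hence $\Psi$ is $2$-Lipschitz for $d$, and
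\[
2\,d(\mathbf{Id},-\mathbf{Id})\ge(n+1)\,(P(\pi)-P(0)).
\]
Taking for $P$ the Fej\'er means of $|\theta|$ on $[-\pi,\pi]$ proves the lower bound.

Theorem \ref{general} gives $\pi(3n-2)\sqrt{n/(n-1)}$, while $n+1\ge n\sqrt{n/(n-1)}$. For $n=5$ the right side of \eqref{guess} is $\pi\sqrt{17/2}<3\pi$.
\end{proof}

\section{Li-Yau estimates, Gaussian bounds and the measure contraction property}

In this section $m$ is arbitrary and $\rho_1$ may have any sign.

\begin{theorem}\label{LY}
Assume \eqref{A} and let $K=\max(-\rho_1,0)$. For every $\alpha>1$, every nonzero $f\in C_0^\infty(\M)$ with $f\ge0$, and every $t>0$,
\[
\Gamma(\ln P_tf)\le\alpha\,\frac{LP_tf}{P_tf}+\frac{n\alpha^3}{2(\alpha-1)^2\,t}\Big(2+\frac{2\kappa}{\rho_2}+Kt\Big)^2 .
\]
If $\rho_1\ge0$, then for $0<\ve<1$ there is $c_\ve>0$, depending only on $n,\kappa,\rho_2,\ve$, such that
\begin{equation}\label{lower}
p_t(x,y)\ge\frac{c_\ve}{\mu(B(x,\sqrt t))}\exp\Big(-\frac{d(x,y)^2}{(4-\ve)t}\Big).
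\end{equation}
\end{theorem}

The exponent in \eqref{lower} matches that of the upper bound in \eqref{gauss}. The freedom to choose the weights in Proposition \ref{entropic} was already used in \cite{BG,Qian}. For $\rho_1=0$, power weights give only coefficients larger than $1+\kappa/\rho_2$. The new point is to give $A$ a tall and narrow peak at the final time, and to leave $B$ unchanged.

\begin{proof}
Fix $t$ and write $a=\kappa/\rho_2$. Put
\[
q=2+\frac{3a+Kt}{\alpha-1},\qquad \chi(\sigma)=\big(1+(q^2-1)\sigma^{2q^2-2}\big)^{1/4},\qquad\psi(\sigma)=\sigma\chi(\sigma).
\]
For $s=t\sigma\in(0,t]$ let $A(s)=\psi(\sigma)^2$ and $B(s)=\frac23\rho_2t\sigma^3$. Since $\chi\ge1$, we have $B'\le2\rho_2A$. Also $A(t)=q$ and
\[
G=\frac\psi t\,\big(2\psi'+2Kt\psi+3a\chi^3\big).
\]
Apply Proposition \ref{entropic} to $\delta+f$, let $\tau\to0$, and then let $\delta\to0$. The last term there disappears because $A$ and $B$ vanish at $0$. With $u=P_tf$, and $\|\cdot\|$ the norm of $L^2(0,1)$, we get
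\begin{equation}\label{LY0}
\Gamma(\ln u)\le\alpha_0\frac{Lu}u+\frac n{8qt}\big\|2\psi'+2Kt\psi+3a\chi^3\big\|^2,
\end{equation}
where
\[
\alpha_0=1+\frac1q\Big(2Kt\|\psi\|^2+3a\int_0^1\sigma\chi^4d\sigma\Big).
\]
We have $\int_0^1\sigma\chi^4=\frac12+\frac{q^2-1}{2q^2}\le1$, and so $\|\psi\|^2\le\frac12$ by the Cauchy-Schwarz inequality. Thus $1\le\alpha_0\le\alpha$.

Next, $\chi^2\le q$ gives $\|\psi\|\le\|\chi\|\le\sqrt q$ and $\|\chi^3\|^2\le q\int_0^1\chi^4\le\frac32q$. Moreover
\[
0\le\sigma\chi'=\frac{q^2-1}2\,\frac{\chi^4-1}{\chi^3}\le\frac{q^2}2(\chi^4-1)^{1/4}\le\frac{q^{5/2}}2\,\sigma^{(q^2-1)/2},
\]
so $\|\sigma\chi'\|\le\frac12q^{3/2}$. Since $\psi'=\chi+\sigma\chi'$, the norm in \eqref{LY0} is at most
\[
\sqrt q\,(2+q+2Kt+4a)\le\sqrt q\,\frac{2\alpha}{\alpha-1}(2+2a+Kt).
\]
Multiplying \eqref{LY0} by $\alpha/\alpha_0\in[1,\alpha]$ proves the first claim. It extends to $u=p_t(x,\cdot)$ by letting $f$ concentrate at $x$.

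Now let $\rho_1\ge0$, so that $\Gamma(\ln u)\le\alpha\,\partial_t\ln u+N/t$ with $N=N(n,a,\alpha)$. Let $0<\theta<1$. Integrating this inequality over the time interval $[\theta t,t]$, along a horizontal minimizer from $x$ to $y$, gives
\[
p_t(x,y)\ge\theta^{N/\alpha}\,p_{\theta t}(x,x)\exp\Big(-\frac{\alpha\,d(x,y)^2}{4(1-\theta)t}\Big).
\]
Choose $\alpha>1$ and $\theta$ with $4(1-\theta)/\alpha=4-\ve$. Since $p_{\theta t}(x,x)\ge p_t(x,x)$, the bound \eqref{lower} follows from \eqref{gauss}.
\end{proof}

We finally show that the range $\alpha>1$ cannot be enlarged. We also consider the measure contraction property MCP$(K,N)$, for which we refer to \cite{Ohta,RZ}. On a compact space it implies that, for some $N'<\infty$,
\begin{equation}\label{mcp}
\mu(\mathcal Z_s(x,U))\ge s^{N'}\mu(U)\qquad\text{for all $x$, all open sets $U$ and $0<s\le1$.}
\end{equation}
Here $\mathcal Z_s(x,U)$ is the set of points at time $s$ of the minimizing geodesics $[0,1]\to\M$ from $x$ to $U$.

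\begin{theorem}\label{counter}
There is a foliation of $\M=\mathbb S^3\times\mathbb S^2$, with $n=4$ and $m=1$, which satisfies \eqref{A} with $\rho_1=\rho_2=\frac12$ and $\kappa=1$, and has the following two properties.
\begin{itemize}
\item[1)] There is no $N$ such that $\Gamma(\ln p_t(x,\cdot))\le\partial_t\ln p_t(x,\cdot)+N/t$ for all $x$ and all $0<t\le1$.
\item[2)] The space $(\M,d,\mu)$ satisfies $\mathrm{MCP}(K,N)$ for no $K\in\mathbb R$ and $N\in(1,\infty)$.
\end{itemize}
\end{theorem}

We use a geodesic that is abnormal up to some time and not afterwards. Geodesics of this kind were used by Mietton and Rizzi \cite{MR} to produce branching.

\medskip

On $\mathbb B=\mathbb S^2\times\mathbb S^2$, use latitude and longitude $(\xi,\lambda)$ on the first factor and polar coordinates $(s,\vartheta)$ on the second. Let $k$ be a smooth function, positive on $(1,2)$ and zero elsewhere. Put $\psi=\delta k(s)\sin\xi$ and
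\[
h=d\xi^2+\cos^2\!\xi\,d\lambda^2+e^{2\psi}ds^2+e^{-2\psi}\sin^2\!s\,d\vartheta^2 .
\]
Fix $\delta>0$ so small that $\Ric^h\ge\frac12h$. Let $\omega$ be the area form of the first factor. Its Hodge dual for $h$ is $\sin s\,ds\wedge d\vartheta$, which is closed.

Let $\M\to\mathbb B$ be the Hopf fibration over the first factor, with connection form $\eta$ normalized by $d\eta=\omega$, and let $g=h+\eta^2$. The metric is bundle-like and the fibers are geodesics. Up to sign, $J=J_Z$ for a unit vertical $Z$ is given by $h(JX,Y)=\omega(X,Y)$. It is the rotation by a right angle on the first factor and zero on the second. Since $\omega$ is coclosed, $\delta_\Ho T=0$. So \eqref{A} holds with the stated constants.

\begin{lemma}\label{blowup}
There is $x\in\M$ such that $L\Phi$, where $\Phi=\frac12d(x,\cdot)^2$, is unbounded above on the open set of points near which $\Phi$ is smooth.
\end{lemma}

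\begin{proof}
Choose $\ell_0\in(0,\frac12)$ so small that $2\ell_0$ is less than the injectivity radius of $h$, and that the index form $\mathcal I$ of any unit speed geodesic of length at most $2\ell_0$ satisfies
\begin{equation}\label{index}
\mathcal I(X)\ge\frac12\int\|X'\|^2\qquad\text{whenever }X(0)=0 .
\end{equation}
Let $\gamma$ be the geodesic of $h$ starting from $(\xi,\lambda,s,\vartheta)=(0,0,1-\ell_0,0)$ with velocity $\partial_s$. The reflections $\lambda\mapsto-\lambda$ and $\vartheta\mapsto-\vartheta$ are isometries. Hence $\lambda=\vartheta=0$ along $\gamma$, and the unit vector $e=\partial_\lambda/\cos\xi$ is parallel along $\gamma$. The geodesic equation gives
\[
\xi''=\delta k(s)\cos\xi\;e^{2\psi}s'^2 .
\]
So $\xi'=0$ on $[0,\ell_0]$, and $\xi'>0$ on $(\ell_0,\ell]$ for every $\ell\in(\ell_0,2\ell_0)$ close enough to $\ell_0$. Fix such an $\ell$, and note that $J\gamma'=\pm\xi'e$.

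Let $c$ be a horizontal lift of $\gamma$, and put $x=c(0)$ and $y=c(\ell)$. Then $c|_{[0,\ell]}$ is the unique minimizer from $x$ to $y$, because its projection is the unique minimizer in $\mathbb B$. On a circle bundle, normal geodesics are the horizontal lifts of the solutions of $\nabla^h_{\gamma'}\gamma'=zJ\gamma'$ with $z$ constant, and abnormal curves are the lifts of curves with $J\gamma'\equiv0$ (see \cite{Mont}). Thus $c|_{[0,\ell]}$ is normal, with $z=0$, and it is not abnormal.

Let $Y$ be the variation field of a family of normal geodesics from $x$ containing $c$. Let $X$ be its projection and $\zeta$ the variation of $z$. With $R^h$ the curvature tensor of $h$,
\[
X''+R^h(X,\gamma')\gamma'=\zeta J\gamma',\qquad X(0)=0,\qquad \eta(Y(\ell))=\int_0^\ell h(J\gamma',X).
\]
If $Y(\ell)$ is horizontal, the last integral vanishes, and an integration by parts gives
\begin{equation}\label{jacobi}
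\int_{\ell_0}^\ell\xi'\,h(X,e)=0,\qquad h(X'(\ell),X(\ell))=\mathcal I(X).
\end{equation}
In particular, if $Y(\ell)=0$, then $X\equiv0$ by \eqref{index}, and then $\zeta=0$. So $y$ is not conjugate to $x$.

By \cite[Theorem 11.8]{ABB}, if $y$ is reached from $x$ by a unique minimizer, which is not abnormal and along which $y$ is not conjugate to $x$, then $\Phi$ is smooth near $y$. Each $y'$ near $y$ is then joined to $x$ by a unique minimizer $c_{y'}:[0,1]\to\M$, which depends smoothly on $y'$ and satisfies $c_{y'}'(1)=\nabla_\Ho\Phi(y')$.

Take an orthonormal basis $e_1=e,e_2,e_3,e_4$ of $\Ho_y$, and let $Y_i$ be the variation field with $Y_i(\ell)=e_i$. Differentiating $c_{y'}'(1)=\nabla_\Ho\Phi(y')$ in the directions $e_i$, and using \eqref{jacobi} and \eqref{index}, we obtain
\[
L\Phi(y)=\ell\sum_ih(X_i'(\ell),e_i)=\ell\sum_i\mathcal I(X_i)\ge\frac\ell2\int_0^\ell\|X_1'\|^2 .
\]
The function $h(X_1,e)$ equals $1$ at $\ell$. By the first identity in \eqref{jacobi} it vanishes somewhere in $[\ell_0,\ell]$. Since $e$ is parallel, it follows that
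\[
L\Phi(y)\ge\frac{\ell}{2(\ell-\ell_0)},
\]
which tends to infinity as $\ell$ decreases to $\ell_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{counter}]
Let $x$ and $\Phi$ be as in Lemma \ref{blowup}.

The inequality in 1) can be written $L(-2t\ln p_t(x,\cdot))\le2N$. By \eqref{gauss}, \eqref{lower} and the doubling property, $-2t\ln p_t(x,\cdot)\to\Phi$ uniformly as $t\to0$. We would therefore have $L\Phi\le2N$ in the sense of distributions, contrary to the lemma.

For 2), let $y$ be one of the points constructed in the lemma. Let $\mathcal J_s$ be the Jacobian at $y$, with respect to $\mu$, of the map $y'\mapsto c_{y'}(s)$. Then $\mathcal J_1=1$ and $\frac d{ds}\mathcal J_s|_{s=1}=\operatorname{div}\nabla_\Ho\Phi(y)=L\Phi(y)$. Applying \eqref{mcp} to small neighborhoods of $y$ gives $\mathcal J_s\ge s^{N'}$ for $s\le1$ close to $1$. Hence $L\Phi(y)\le N'$ for all these points $y$, which is again a contradiction.
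\end{proof}

\end{document}
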